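\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lipc}{\operatorname{Lip}_c(\R^n)}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[1-D symmetry for sums of fractional Laplacians]
{A direct proof of 1-D symmetry of phase transitions for sums of fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Cabr\'e and Serra: layer solutions of Allen-Cahn type equations driven by a superposition of fractional Laplacians $(-\Delta)^s$ are 1-D in the plane, and also in $\R^3$ when all the exponents satisfy $s\ge 1/2$. We use no extension problem and no domain variations. Two integrations by parts in the ground state identity bound a weighted Dirichlet integral of $\partial_i u/\partial_n u$ by the energy of $u$, and the theorem follows from Fatou's lemma.
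\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlocal phase transition equation
\begin{equation}\label{eq}
Lu+W'(u)=0\quad\text{in }\R^n,\qquad\text{where}\quad L=\int_{[s_*,1]}(-\Delta)^s\,d\mu(s).
\end{equation}
Here $\mu$ is a probability measure and $s_*>0$ is the smallest point of its support. The potential $W\in C^3(\R)$ vanishes at $\pm1$ and is positive elsewhere. We call a bounded solution $u$ a {\em layer solution} when
\begin{equation}\label{layer}
\partial_n u\ge0\qquad\text{and}\qquad \lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\quad\text{for each }x'\in\R^{n-1}.
\end{equation}

Our purpose is to give a simple proof of the main result of Cabr\'e and Serra \cite{CSe}.

\begin{thm}[\cite{CSe}]\label{thm:main}
Let $\mu(\{1\})=0$. Suppose that $n=2$ and $s_*>0$, or that $n=3$ and $s_*\ge1/2$.

Then, every layer solution $u\in L^\infty(\R^n)$ of \eqref{eq} has the form $u(x)=u_0(a\cdot x)$, for a unit vector $a$ and a layer solution $u_0$ of $Lu_0+W'(u_0)=0$ in $\R$.
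\end{thm}

As in \cite{CSe}, the condition $\mu(\{1\})=0$ only shortens the formulas; see Remark~\ref{rem:atom}.

For the Laplacian, this statement belongs to the conjecture of De Giorgi, settled for $n=2$ by Ghoussoub and Gui \cite{GG} and for $n=3$ by Ambrosio and Cabr\'e \cite{AC}. For a single fractional Laplacian it was proved in \cite{CSM,CSi,SiV} when $n=2$ and in \cite{CC1,CC2} when $n=3$, by means of the Caffarelli-Silvestre extension \cite{CS}. The proof in \cite{CSe} couples one extension problem for each $s\in\operatorname{supp}\mu$. It transfers an energy estimate from $\R^n$ to this system, and then proves for the system a Liouville theorem modelled on that of Moschini \cite{Mo}.

We work only in $\R^n$. For a function $f$ that is bounded together with its first and second derivatives we have
\[
Lf(x)=\frac12\int_{\R^n}\bigl(2f(x)-f(x+z)-f(x-z)\bigr)K(z)\,dz,
\]
where
\begin{equation}\label{K}
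K(z)=\int\frac{c_n(s)}{|z|^{n+2s}}\,d\mu(s),\qquad
c_n(s)=\frac{4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(2-s)}\,s(1-s).
\end{equation}
The kernel $K$ is even and positive. Since $c_n(s)\le Cs(1-s)$, it satisfies
\begin{equation}\label{K1}
\int_{\R^n}\min\{1,|z|^2\}K(z)\,dz<\infty,\qquad K(z)\le C|z|^{-n-2s_*}\quad\text{for }|z|\ge1.
\end{equation}
Differentiating \eqref{K}, we also get
\begin{equation}\label{K2}
|z|\,|\nabla K(z)|+|z|^2|D^2K(z)|\le CK(z),
\end{equation}
with $C$ depending only on $n$. Throughout the paper we write
\[
[f]=f(x)-f(y)\qquad\text{and}\qquad d\nu=K(x-y)\,dx\,dy,
\]
and double integrals are taken over $\R^n\times\R^n$. The energy density of $u$ is
\begin{equation}\label{density}
e(x)=\frac14\int_{\R^n}\bigl(u(x)-u(x+z)\bigr)^2K(z)\,dz+W(u(x)).
\end{equation}

Following \cite{BCN,GG,AC}, we show that the quotients $\partial_iu/\partial_nu$ are constant. The main step is the next inequality, valid in all dimensions. It takes the place of the extension system, of the comparison between the two energies, and of the Liouville theorem in \cite{CSe}. We denote by $\Lipc$ the space of Lipschitz functions with compact support.

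\begin{prop}\label{prop:key}
Let $u$ be a layer solution of \eqref{eq}, let $1\le i\le n$, and set $\varphi=\partial_nu$ and $\sigma=\partial_iu/\varphi$. Let $\eta\in\Lipc$, and let $w\ge0$ be a continuous function such that
\begin{equation}\label{slope}
|\eta(x)-\eta(y)|\le\bigl(w(x)+w(y)\bigr)|x-y|\quad\text{for all }x,y\in\R^n.
\end{equation}

Then, for a constant $C$ depending only on $n$,
\begin{equation}\label{key}
\iint[\eta\sigma]^2\varphi(x)\varphi(y)\,d\nu\le C\int_{\R^n}w^2e\,dx.
\end{equation}
\end{prop}

The idea is the following. By the ground state identity (see, e.g., Frank, Lieb, and Seiringer \cite{FLS}), the left side of \eqref{key} is equal to $\iint\partial_iu(x)\,\partial_iu(y)[\eta]^2\,d\nu$. We do not put absolute values in this integral. Instead, we note that
\begin{equation}\label{idea}
\partial_iu(x)\,\partial_iu(y)=-\tfrac12\,\partial_{x_i}\partial_{y_i}\bigl(u(x)-u(y)\bigr)^2,
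\end{equation}
and we integrate by parts once in $x$ and once in $y$. By \eqref{K2}, what results is controlled by the energy.

Two earlier methods also avoid the extension, and we owe something to each. Hamel, Ros-Oton, Sire, and Valdinoci \cite{HRSV} worked with the nonlocal equation for $\sigma$. Fazly and Gui \cite{FG} and Fazly and Sire \cite{FSi} proved related Poincar\'e inequalities, whose right side is $\iint|\nabla u(x)||\nabla u(y)|[\eta]^2\,d\nu$. The symmetry results of these papers are in the plane, for kernels with compact support or fast decay, and so they do not cover \eqref{K}.

The second method uses domain variations. It goes back to Savin and Valdinoci \cite{SV} and was developed for nonlocal energies in \cite{BV,CSV,FS,GL,CCS}; see also \cite{Fl} for related estimates on nonlocal minimal surfaces. One expands the energy to second order under the maps $x\mapsto x\pm t\eta(x)a$, tests stability or minimality with the maximum and the minimum of $u$ and its deformation, and concludes that $u$ is monotone in every direction $a$. For $(-\Delta)^s$ this method reaches dimension three once the energy growth is known (see Figalli and Serra \cite{FS} and the proof of Theorem~1.4 in \cite{CLW}), and we expect that it can be adapted to $L$. Our use of \eqref{idea} is an infinitesimal counterpart of that second order expansion. It requires only the product rule, and no stability inequality or competitors enter the argument.

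To apply \eqref{key} we need the following bound. It is contained in the energy estimate of \cite{CSe}, and we too prove it by the sliding argument of \cite{AC}. Using a Lipschitz cutoff, rather than the energy in a ball, reduces the computation to one radial integral.

\begin{prop}\label{prop:energy}
Under the hypotheses of Theorem \ref{thm:main}, there is a constant $C$ such that
\[
\int_{B_R}e\,dx\le CR^2\log R\quad\text{for all }R\ge2.
\]
\end{prop}

Solutions are understood in the weakest sense considered in \cite{CSe}. That is, $u\in L^\infty(\R^n)$ and
\begin{equation}\label{distr}
\int_{\R^n}\bigl(u\,L\xi+W'(u)\,\xi\bigr)\,dx=0\quad\text{for all }\xi\in C_c^\infty(\R^n).
\end{equation}
Note that $L\xi\in L^1(\R^n)$ by \eqref{K1}. Our last proposition guarantees that $e$ and $\sigma$ are well defined. Its first part is obtained in \cite{CSe} from the H\"older estimates of Silvestre \cite{Sil}. Here both parts follow from the classical fact that the resolvent of $L$ is a superposition of heat kernels. All H\"older spaces below carry their global norms.

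\begin{prop}\label{prop:reg}
Every bounded solution $u$ of \eqref{eq} belongs to $C^{2,\gamma}(\R^n)$ for some $\gamma>0$. If $u$ is a layer solution, then $\partial_nu>0$ in $\R^n$.
\end{prop}

Sections \ref{sec:reg} and \ref{sec:energy} contain the proofs of Propositions \ref{prop:reg} and \ref{prop:energy}, respectively. In Section \ref{sec:sym} we establish Proposition \ref{prop:key} and deduce Theorem \ref{thm:main}. No result of \cite{CSe} is used.

\section{Regularity}\label{sec:reg}

We recall two classical facts. First, a smooth function $F$ on $(0,\infty)$ is completely monotone if $(-1)^kF^{(k)}\ge0$ for all $k\ge0$. If $F$ and $\phi'$ are completely monotone and $\phi>0$, then so is $F\circ\phi$; and by Bernstein's theorem, every completely monotone function is the Laplace transform of a nonnegative measure on $[0,\infty)$. See \cite[Section XIII.4]{Fe}.

Second, the heat kernel $p_\tau$ satisfies the smoothing estimate
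\begin{equation}\label{heat}
\|p_\tau*f\|_{C^{\beta+\alpha}(\R^n)}\le C(1+\tau^{-\alpha/2})\|f\|_{C^\beta(\R^n)}\quad\text{for all }\tau>0.
\end{equation}
We use it for $\alpha\in(0,1)$ irrational and $\beta=k\alpha$ with $k=0,1,2,\dots$, reading $C^0$ as~$L^\infty$.

\begin{lem}\label{lem:G}
Let $\lambda>0$ and let $\alpha\in(0,s_*)$ be irrational. There is a positive function $G\in L^1(\R^n)$ such that $G*(\lambda+L)\xi=\xi$ for all $\xi\in C_c^\infty(\R^n)$. Convolution with $G$ maps $C^{k\alpha}(\R^n)$ into $C^{(k+1)\alpha}(\R^n)$ for every integer $k\ge0$.
\end{lem}

\begin{proof}
The Fourier symbol of $L$ is $\phi(|\omega|^2)$, where $\phi(r)=\int r^s\,d\mu(s)$. Since $\phi'$ is completely monotone, there is a measure $m\ge0$ with
\[
\frac1{\lambda+\phi(r)}=\int_{[0,\infty)}\exp(-r\tau)\,dm(\tau)\quad\text{for }r>0.
\]
Letting $r\to0$ and $r\to\infty$, we see that $m$ has mass $1/\lambda$ and no atom at $0$. Hence $G=\int p_\tau\,dm(\tau)$ is positive and integrable, and its Fourier transform is $1/(\lambda+\phi(|\omega|^2))$. This gives the first assertion. As $\phi(r)\ge r^{s_*}$ for $r\ge1$, we have
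\[
\Gamma(\alpha/2)\int\tau^{-\alpha/2}\,dm(\tau)=\int_0^\infty\frac{r^{\alpha/2-1}}{\lambda+\phi(r)}\,dr<\infty.
\]
Thus the second assertion follows by integrating \eqref{heat} with respect to $m$.
\end{proof}

We can now give the

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $f(t)=\lambda t-W'(t)$, with $\lambda>0$ so large that $f'(t)>0$ for $|t|\le\|u\|_{L^\infty}$. By \eqref{distr}, $u*(\lambda+L)\xi=f(u)*\xi$ for all $\xi\in C_c^\infty(\R^n)$. Convolving with $G$, we find
\[
u=G*f(u).
\]
Since $f\in C^2$, if $u\in C^{k\alpha}(\R^n)$ and $k\alpha<2$ then $f(u)\in C^{k\alpha}(\R^n)$, and hence $u\in C^{(k+1)\alpha}(\R^n)$. Starting from $k=0$, we reach an exponent larger than $2$.

For a layer solution, $f'(u)\partial_nu$ is continuous, nonnegative, and not identically zero. Therefore $\partial_nu=G*\bigl(f'(u)\partial_nu\bigr)>0$.
\end{proof}

In particular, \eqref{eq} holds pointwise and
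\begin{equation}\label{incr}
|[u]|+|[\nabla u]|\le C\min\{1,|x-y|\}.
\end{equation}
Multiplying \eqref{eq} by $\xi\in\Lipc$ and symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{weak}
\frac12\iint[u][\xi]\,d\nu+\int_{\R^n}W'(u)\,\xi\,dx=0.
\end{equation}
The translates of $u$ also satisfy \eqref{weak}. Differentiating with respect to the translation gives
\begin{equation}\label{lin}
\frac12\iint[\partial_iu][\xi]\,d\nu+\int_{\R^n}W''(u)\,\partial_iu\,\xi\,dx=0,\qquad 1\le i\le n.
\end{equation}
The absolute convergence of these integrals and the differentiation are justified by \eqref{K1} and \eqref{incr}.

\section{Energy estimates}\label{sec:energy}

Let $u$ be a layer solution and $\varphi=\partial_nu$. By \eqref{K1} and \eqref{incr}, the density $e\ge0$ is bounded and of class $C^1$, with
\begin{equation}\label{de}
\partial_ne(x)=\frac12\int_{\R^n}[u][\varphi]\,K(x-y)\,dy+W'(u(x))\,\varphi(x).
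\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
If $n=2$, the estimate holds because $e$ is bounded.

Let $n=3$ and $s_*\ge1/2$. Take a Lipschitz function $\zeta$ with $\mathbf 1_{B_R}\le\zeta\le\mathbf 1_{B_{2R}}$ and $|\nabla\zeta|\le1/R$. We integrate \eqref{de} against $\zeta$ and subtract \eqref{weak} with $\xi=\zeta\varphi$. Since $[\zeta\varphi]=\zeta(x)[\varphi]+\varphi(y)[\zeta]$, this gives
\begin{equation}\label{flux}
\int_{\R^3}\zeta\,\partial_3e\,dx=-\frac12\iint[u][\zeta]\,\varphi(y)\,d\nu.
\end{equation}
Apply \eqref{flux} to the solution $u(x',x_3+t)$. Using \eqref{incr} and $\varphi\ge0$, we get
\[
-\frac d{dt}\int_{\R^3}\zeta(x)\,e(x',x_3+t)\,dx\le C\iint\min\{1,|x-y|\}\,|[\zeta]|\,\varphi(y',y_3+t)\,d\nu.
\]

We integrate over $t\in(0,\infty)$. By \eqref{layer} we have $\int_0^\infty\varphi(y',y_3+t)\,dt\le2$. Also, $e(x',x_3+t)\to0$ as $t\to\infty$, by \eqref{layer}, $W(1)=0$, and dominated convergence in \eqref{density}. Hence
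\[
\begin{split}
\int_{B_R}e\,dx&\le C\iint\min\{1,|x-y|\}\,|[\zeta]|\,d\nu\\
&\le CR^3\int_{\R^3}\min\{1,|z|\}\min\{1,|z|/R\}\,K(z)\,dz\\
&\le CR^3\Bigl(\frac1R+\frac1R\int_1^R\frac{dr}r+\int_R^\infty\frac{dr}{r^2}\Bigr)\le CR^2\log R.
\end{split}
\]
In the last line we used \eqref{K1}, which gives $K(z)\le C|z|^{-4}$ for $|z|\ge1$.
\end{proof}

\section{Ground state identity and 1-D symmetry}\label{sec:sym}

We begin with the

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $v=\partial_iu=\sigma\varphi$.

{\em Step 1.} Let $\psi$ be either $\varphi$ or $v$, and let $\theta\in\Lipc$. Expanding the products shows that
\[
[\psi\theta]^2-[\psi][\psi\theta^2]=\psi(x)\psi(y)[\theta]^2.
\]
Thus \eqref{lin} for $\psi$, with $\xi=\psi\theta^2$, yields the ground state identity
\begin{equation}\label{gs}
\iint[\psi\theta]^2\,d\nu+2\int_{\R^n}W''(u)(\psi\theta)^2\,dx=\iint\psi(x)\psi(y)[\theta]^2\,d\nu.
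\end{equation}
Its left side depends only on the product $\psi\theta$. This product is the same for $(\psi,\theta)=(\varphi,\eta\sigma)$ and for $(\psi,\theta)=(v,\eta)$, and the first pair is admissible since $\sigma$ is $C^1$. Therefore
\begin{equation}\label{twice}
\iint[\eta\sigma]^2\varphi(x)\varphi(y)\,d\nu=\iint v(x)v(y)[\eta]^2\,d\nu.
\end{equation}

{\em Step 2.} To integrate by parts without boundary terms, we truncate the kernel. Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and let
\[
K_j(z)=\bigl(\chi(z/j)-\chi(jz)\bigr)K(z).
\]
Then $K_j\in C_c^\infty(\R^n\setminus\{0\})$ and $K_j(z)\to K(z)$ for $z\ne0$. By \eqref{K2}, uniformly in $j$,
\begin{equation}\label{Kj}
|K_j|+|z|\,|\nabla K_j|+|z|^2|D^2K_j|\le CK.
\end{equation}
The function $H_j(x,y)=[\eta]^2K_j(x-y)$ has compact support in $\R^n\times\R^n$. Its mixed derivative, in the sense of distributions, contains no second derivative of $\eta$:
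\[
-\partial_{x_i}\partial_{y_i}H_j=2\,\partial_i\eta(x)\,\partial_i\eta(y)\,K_j+2[\eta]\bigl(\partial_i\eta(x)+\partial_i\eta(y)\bigr)\partial_iK_j+[\eta]^2\,\partial_{ii}K_j,
\]
where $K_j$ and its derivatives are evaluated at $x-y$. Now \eqref{slope} implies $|\nabla\eta|\le2w$ almost everywhere. By \eqref{slope} and \eqref{Kj}, each of the three terms is then at most $C\bigl(w(x)^2+w(y)^2\bigr)K(x-y)$ in absolute value. Using \eqref{idea}, we obtain
\[
\begin{split}
\iint v(x)v(y)H_j\,dx\,dy&=-\frac12\iint[u]^2\,\partial_{x_i}\partial_{y_i}H_j\,dx\,dy\\
&\le C\iint[u]^2\bigl(w(x)^2+w(y)^2\bigr)\,d\nu\le C\int_{\R^n}w^2e\,dx.
\end{split}
\]
Since $v$ is bounded and $[\eta]^2$ is $\nu$-integrable, the first integral tends to the right side of \eqref{twice} as $j\to\infty$, by dominated convergence. This proves \eqref{key}.
\end{proof}

It only remains to choose the cutoff.

\begin{proof}[Proof of Theorem \ref{thm:main}]
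The function $h(r)=\log\log\log(r+16)$ is positive, increasing, concave, and unbounded on $[0,\infty)$. Hence, for $\ep>0$,
\[
\eta_\ep(x)=\max\{1-\ep h(|x|),0\}
\]
belongs to $\Lipc$ and satisfies \eqref{slope} with $w(x)=\ep h'(|x|)$. Moreover, $\eta_\ep\to1$ pointwise as $\ep\to0$.

For $j\ge2$ and $2^j\le r\le2^{j+1}$ we have $h'(r)\le C/(2^jj\log j)$. Thus Proposition~\ref{prop:energy} gives
\[
\int_{\R^n}h'(|x|)^2e\,dx\le C+C\sum_{j\ge2}\frac{4^jj}{(2^jj\log j)^2}=C+C\sum_{j\ge2}\frac1{j\log^2j}<\infty.
\]
By Proposition \ref{prop:key},
\[
\iint[\eta_\ep\sigma]^2\varphi(x)\varphi(y)\,d\nu\le C\ep^2,
\]
and Fatou's lemma shows that $\iint[\sigma]^2\varphi(x)\varphi(y)\,d\nu=0$. As $\varphi$ and $K$ are positive, $\sigma=\partial_iu/\partial_nu$ is constant, for each $i$.

Hence $\nabla u$ is everywhere parallel to a fixed unit vector $a$ with $a_n>0$, and $u(x)=u_0(a\cdot x)$. Since $u_0(a_nt)=u(0,t)$, the function $u_0$ is increasing and has limits $\pm1$. Finally, the integral of $c_n(s)|z|^{-n-2s}$ over the hyperplane $\{a\cdot z=t\}$ is $c_1(s)|t|^{-1-2s}$. Thus $Lu(x)=(Lu_0)(a\cdot x)$, and $u_0$ solves the equation in $\R$.
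\end{proof}

We close with the case in which $L$ has a local part.

\begin{rem}\label{rem:atom}
Let $\kappa=\mu(\{1\})>0$, so that $L$ is the sum of $-\kappa\Delta$ and the operator with kernel \eqref{K}. The proof of Proposition \ref{prop:reg} does not change. The left sides of \eqref{weak} and \eqref{lin} acquire the terms $\kappa\int\nabla u\cdot\nabla\xi$ and $\kappa\int\nabla\partial_iu\cdot\nabla\xi$, and we add $\frac\kappa2|\nabla u|^2$ to $e$.

The right side of \eqref{flux} then gains $-\kappa\int\varphi\,\nabla u\cdot\nabla\zeta$, which contributes at most $CR^2$ after the integration in $t$. The left and right sides of \eqref{gs} gain $2\kappa\int|\nabla(\psi\theta)|^2$ and $2\kappa\int\psi^2|\nabla\theta|^2$, respectively. Since $2\kappa v^2|\nabla\eta|^2\le16w^2e$, inequality \eqref{key} holds with $2\kappa\int\varphi^2|\nabla(\eta\sigma)|^2$ added to its left side. Fatou's lemma now gives $\nabla\sigma=0$, and so Theorem \ref{thm:main} holds in this case too.
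\end{rem}

\end{document}
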